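\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\tc}{t_{c}}
\newcommand{\ts}{t_{\rm sat}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\baselineskip=15.5pt

\begin{center}
{\LARGE Holographic thermalization at all length scales:\\[2mm] a comparison theorem for charge and Born-Infeld nonlinearity}

\vskip 1cm
{\bf Abstract}
\end{center}

Numerical studies of Vaidya collapse in Einstein-Born-Infeld theory, made at fixed horizon radius and selected probe widths, indicate that charge delays thermalization and that nonlinearity hastens it. We prove both effects at fixed energy density, for strips of every width and for all charges up to extremality. The theorem concerns the critical time at which the equilibrium extremal surface clears the shell. This is the thermalization time when saturation is continuous, and a lower bound on it otherwise. The proof uses the null energy condition rather than the form of the Lagrangian. It covers two-point functions in $d\ge4$ boundary dimensions, and Wilson loops and entanglement entropy in $d\ge3$. It implies that the entropy of a strip of any width $\ell$ cannot saturate before $\ell\sqrt{(d-1)/(2d)}$. We also show that the condition on the energy is necessary: at fixed horizon radius both effects change sign for narrow probes, whether or not saturation is continuous.

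\tableofcontents

\section{Introduction}

The AdS/CFT correspondence \cite{maldacena} turns the equilibration of a strongly coupled plasma into a problem of gravitational collapse. In the simplest model a null shell falls into AdS space and leaves a black brane behind it. The approach to equilibrium is followed with geodesics and extremal surfaces anchored on the boundary \cite{bala}. Since the plasmas of interest carry conserved charges, one would like to know how the thermalization time depends on the charge and on the dynamics of the bulk gauge field.

For Maxwell fields the question was studied numerically in \cite{galante,caceres}. Charge was found to delay thermalization at fixed horizon radius \cite{galante}, whereas at fixed temperature the dependence on the chemical potential need not be monotonic \cite{caceres}. Camilo, Cuadros-Melgar and Abdalla \cite{camilo} extended the analysis to Born-Infeld (BI) electrodynamics. They worked in $d=4$ with unit horizon radius, geodesics of width $4$ and Wilson loops of width $2$. In their data the thermalization time grows with the charge $Q$ and falls with the inverse BI parameter $b$. Later studies of this model include \cite{ghaf,ling}.

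Analytical knowledge of the thermalization time comes mostly from two limits. For wide probes it is governed by the velocities of Liu and Suh \cite{liusuh}. Mezei proved from the null energy condition (NEC) that the entanglement and butterfly velocities are largest for the neutral brane \cite{mezei}, and Ageev and Bykov recently classified the macroscopic saturation regimes of charged quenches \cite{ageev}. For narrow probes there is the expansion of Kundu and Pedraza, who also obtained a causality bound valid at any size \cite{kundu}. At finite size, Folkestad and Dhumuntarao bounded the growth rates of the probes in terms of the energy density \cite{folkestad}. Growth rates in thermofield double states were compared at fixed energy in \cite{liyang}. To our knowledge, no earlier result orders the thermalization times of two different quenches at all widths.

Here we prove such an ordering for the critical time $\tc$ of \cite{liusuh,kundu,weak}. Adding bulk matter that obeys the NEC increases $\tc$, and adding energy decreases it, whatever the width. At fixed energy this establishes both trends of \cite{camilo} over the whole BI parameter space, and it extends the bound of \cite{mezei} on the butterfly velocity to strips of finite size. We also show that in the normalization of \cite{camilo} the trends hold for wide probes and are reversed for narrow ones.

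Section \ref{EBI} describes the backgrounds, and Section \ref{HT} the probes and their thermalization times. The results are stated and proved in Section \ref{results}. In Section \ref{concl} we discuss their scope.

\section{Vaidya AdS black branes in nonlinear electrodynamics}\label{EBI}

We set the AdS radius to one, take $d\ge3$, and consider the thin shell geometry
\begin{equation}
ds^2=\frac1{z^2}\Big[-F\,dv^2-2\,dv\,dz+\sum_{i=1}^{d-1}dx_i^2\Big],\qquad
F=\begin{cases}1,&v<0,\\ f(z),&v>0.\end{cases}
\end{equation}
The Einstein equation for the final brane and its solution are
\begin{equation}\label{f}
zf'=d\,(f-1)+\rho(z),\qquad f(z)=1-Mz^d+z^d\int_0^z\frac{\rho(y)}{y^{d+1}}\,dy .
\end{equation}
Up to positive constants, $M$ is the energy density of the boundary theory and $\rho$ is the energy density of the bulk matter. The planar BI brane \cite{dey,cai}, in the conventions of \cite{camilo}, has
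\begin{equation}\label{rho}
\rho=\frac{4(W-1)}{(d-1)b^2}=\frac{2(d-2)Q^2z^{2d-2}}{1+W},\qquad
W=\sqrt{1+\tfrac12(d-1)(d-2)b^2Q^2z^{2d-2}} .
\end{equation}
Maxwell theory is the limit $b=0$. For $Q>0$ the first form shows that $\rho$ increases strictly with $z$ and $Q$, and the second shows that it decreases strictly with $b$.

We will need little of this explicit form. Call a brane \emph{admissible} if
\begin{itemize}
\item $\rho$ is continuously differentiable, and is $O(z^{d+\epsilon})$ near $z=0$ for some $\epsilon>0$;
\item $\rho'\ge0$, which is the NEC for the static metric;
\item $f$ has a positive zero. The smallest one is the horizon $z_h$.
\end{itemize}
The temperature is given by $4\pi Tz_h=d-\rho(z_h)$, and $T=0$ is allowed. All BI black branes are admissible. From (\ref{f}),
\begin{equation}\label{convex}
(z^{1-d}f')'=z^{-d}\rho'\ge0 ,
\end{equation}
so $f$ is a convex function of $z^d$. Since $f$ is positive before $z_h$ and vanishes there, convexity gives $f'<0$ on $(0,z_h)$.

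\section{Holographic thermalization}\label{HT}

The probes are $n$-dimensional extremal surfaces, $1\le n\le d-1$, ending at time $t$ on a strip $|x|\le\ell/2$. The case $n=1$ gives two-point functions of heavy operators, $n=2$ gives rectangular Wilson loops, and $n=d-1$ gives the entanglement entropy \cite{bala,liusuh}. With a dot for $d/dx$, the area is proportional to
\begin{equation}
\int dx\;z^{-n}\sqrt{1-2\dot v\dot z-F\dot v^2}.
\end{equation}
As in \cite{camilo,liusuh}, the surfaces are symmetric about a tip at $x=0$, and we describe the half $x\ge0$. The quantity $z^{2n}(1-2\dot v\dot z-F\dot v^2)$ is conserved, and so is $\dot z+F\dot v$ on each side of the shell.

\subsection{Equilibrium surfaces and the critical time}

The equilibrium surface with tip at $z_*<z_h$ obeys $\dot z+f\dot v=0$ and $\dot z^2=f\,[(z_*/z)^{2n}-1]$. Its half width is therefore
\begin{equation}\label{R}
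\frac\ell2=R(z_*)\equiv z_*\int_0^1\frac{k_n(u)\,du}{\sqrt{f(z_*u)}},\qquad k_n(u)=\frac{u^n}{\sqrt{1-u^{2n}}} .
\end{equation}
Write $a_j=\int_0^1u^jk_n\,du$. Since $f$ decreases, $R'\ge a_0>0$. Moreover $R\to\infty$ as $z_*\to z_h$, so there is exactly one such surface for each $\ell$. Along it $v=t-\int_0^z dy/f$. It thus lies in the region $v\ge0$ precisely when $t\ge\tc$, where
\begin{equation}\label{tc}
\tc(\ell)=\int_0^{z_*(\ell)}\frac{dz}{f(z)} .
\end{equation}
This is the critical time. It depends only on the final brane. The same formula applies to a shell of finite thickness if time is counted from the end of the injection.

\subsection{Shell-crossing surfaces and the saturation time}

The competing surfaces have a tip $z_t$ in the pure AdS region, and each half crosses the shell once, at a depth $z_c<z_t$. Put
\begin{equation}
g=1-f,\qquad S(z)^2=(z_t/z)^{2n}-1,\qquad s=S(z_c),\qquad \varepsilon=\tfrac12\,g(z_c)\,s .
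\end{equation}
Before the crossing $\dot z=-S$. The matching conditions of \cite{liusuh} give $\dot z=-(1-g(z_c)/2)s$ just after it, and from then on
\begin{equation}\label{cross}
\dot z+f\dot v=-\varepsilon,\qquad \dot z^2=H(z)\equiv fS^2+\varepsilon^2 .
\end{equation}

The saturation time $\ts$ is the time after which the equilibrium surface exists and has the least area. Hence
\begin{equation}\label{tsat}
\ts\ge\tc .
\end{equation}
Equality holds when the dominant surface deforms continuously into the equilibrium one. Otherwise there is a swallow tail, and the dominant surface jumps at $\ts$ \cite{albash,liusuh}. Jumps do occur, notably for the entanglement entropy of strips, so we keep the two times distinct.

\section{Analytical results}\label{results}

Our main result is the following.

\begin{theorem}\label{main}
Let $d+2n\ge6$, and let $f_1,f_2$ be admissible branes with
\[
M_2\le M_1\qquad\text{and}\qquad\rho_2(z)\ge\rho_1(z)\ \text{ for all }z .
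\]
Then $\tc^{(2)}(\ell)\ge\tc^{(1)}(\ell)$ for every $\ell>0$. The inequality is strict if $f_2>f_1$ for all $z>0$.
\end{theorem}

The hypotheses give $f_2\ge f_1$, and this has two opposite effects. The shell reaches a given depth sooner, by (\ref{tc}), but a probe of given width hangs deeper, by (\ref{R}). We have to show that the second effect always wins.

The branes $f=(1-\lambda)f_1+\lambda f_2$, $0\le\lambda\le1$, are admissible; they have a horizon because $f\le f_2$. By (\ref{f}), the difference $\phi=f_2-f_1$ has the property that
\begin{equation}\label{cone}
\phi(z)/z^d\ \text{ is nonnegative and nondecreasing.}
\end{equation}
Differentiate (\ref{R}) and (\ref{tc}) with respect to $\lambda$ at fixed $\ell$, and eliminate $dz_*/d\lambda$. The hypotheses are invariant under a common rescaling of $z,t,\ell$, so we may take $z_*=1$ at the value of $\lambda$ considered. With $f_*=f(1)$ the result is
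\begin{equation}\label{J}
2f_*R'(1)\,\frac{d\tc}{d\lambda}=J_n\equiv\int_0^1\frac{k_n}{f^{3/2}}\Big[\phi-\eta_*\,(2f-zf')\Big]dz ,
\end{equation}
where
\begin{equation}\label{eta}
\eta(z)=\frac{f(z)}{z}\int_0^z\frac{\phi}{f^2}\,dy,\qquad\eta_*=\eta(1).
\end{equation}
If $\phi$ vanishes on $[0,1]$, then $J_n=0$. It remains to prove that otherwise $J_n>0$. We do this first for geodesics and then for higher dimensional surfaces.

\subsection{Geodesics}\label{geo}

The integral (\ref{J}) makes sense for real $n$. Along with the geodesic case $n=1$, $d\ge4$, we treat the auxiliary case $n=3/2$, $d=3$, which will be needed later. In both cases
\begin{equation}\label{base}
n\le d/2,\qquad \nu\equiv n+d/2\ge3 .
\end{equation}
We write $k=k_n$, $D=z\,d/dz$, and
\begin{equation}
\psi=-\frac{Df}{f},\qquad q=\frac{f_*}{f},\qquad \kappa=\frac{Dk}{k}=\frac{n}{1-z^{2n}},\qquad r=\frac1\kappa .
\end{equation}
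Note that $0<q\le1$, $r\le1$ and $D\kappa=2\kappa(\kappa-n)$.

\paragraph{Monotonicity of $\eta$.} Definition (\ref{eta}) gives
\begin{equation}\label{ode}
\phi/f^2=(z\eta/f)',\qquad\text{that is,}\qquad \phi/f=D\eta+(1+\psi)\eta .
\end{equation}
Applying $D-d$ to $\phi$ and using $D^2f-d\,Df=D\rho$, we find
\begin{equation}
f\,(D+1)(D-d)\eta=(D-d)\phi+(D\rho-Df)\,\eta .
\end{equation}
The right side is nonnegative by (\ref{cone}), the NEC and $f'<0$. Thus $z(D-d)\eta$ is nondecreasing. It vanishes at $z=0$, where $\eta$ and $D\eta$ are $O(z^d)$. Therefore
\begin{equation}\label{etamon}
D\eta\ge d\,\eta\ge0 .
\end{equation}

\paragraph{Reduction to a pointwise inequality.} The function $2(\eta_*-\eta)zkf^{-1/2}$ vanishes at $z=0$ and $z=1$. Adding its derivative to the integrand of (\ref{J}) and using (\ref{ode}) gives
\begin{equation}\label{J2}
J_n=\int_0^1\frac{k}{\sqrt f}\Big[2\kappa(\eta_*-\eta)+\psi\eta-\frac\phi f\Big]dz .
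\end{equation}
Let $I(z)=\int_z^1y^df(y)^{-2}dy$. By (\ref{cone}),
\[
\eta_*=qz\eta+f_*\int_z^1\frac{\phi}{f^2}\,dy\ \ge\ qz\eta+f_*\,\phi\,z^{-d}I .
\]
With $N=2\kappa f_*fz^{-d}I$ it follows that
\begin{equation}
J_n\ge\int_0^1\frac{k}{\sqrt f}\big[2\kappa(qz-1)+\psi\big]\eta\,dz+\int_0^1k\sqrt f\,(N-1)\Big(\frac{z\eta}f\Big)'dz .
\end{equation}
We integrate the last term by parts. There are no boundary terms, since $N-1=O(1-z)$ at the tip and $N\eta$ is bounded near $z=0$. The derivatives needed are
\[
D(k\sqrt f)=k\sqrt f\,(\kappa-\psi/2),\qquad DN=(2\kappa-\psi-2\nu)N-2\kappa qz ,
\]
and they lead to
\begin{equation}\label{J3}
J_n\ge\int_0^1\frac{k\,\eta}{\sqrt f}\Big[4\kappa qz-(1+3N)\Big(\kappa-\frac\psi2\Big)+2\nu N\Big]dz .
\end{equation}
One more total derivative is required. The function $\Theta=\frac14zkqrf^{-1/2}$ is nonnegative and vanishes at both ends, so (\ref{etamon}) gives $\int_0^1\eta\,\Theta'dz\le0$. We may therefore add this integral to the right side of (\ref{J3}). Here $D\Theta=(2n+1-\kappa+3\psi/2)\,\Theta$.

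To display the outcome, define
\begin{equation}
V=1-z^d,\qquad \gamma=\frac{d\,z^d\,r}{2V},\qquad w=\frac{d\,f_*f\,I}{V},\qquad \theta=1-\frac{V\psi}{d\,z^d},
\end{equation}
so that $N=w/\gamma$ and $r\psi/2=\gamma(1-\theta)$. Then
\begin{equation}\label{J4}
J_n\ge\int_0^1\frac{k\,\kappa\,\eta}{\sqrt f}\;E\,dz ,
\end{equation}
where
\begin{align}
E&=C+4qz+\frac{qr}4\big[(2n+1)r-1+3\gamma\big]-\theta\Big(\gamma+3w+\frac34qr\gamma\Big),\label{E}\\
C&=\frac w\gamma\big[2\nu r-3(1-\gamma)\big]-(1-\gamma).\label{C}
\end{align}
We will show that $E\ge q(1-z)^2$ on $(0,1)$.

\paragraph{Bounds on $\gamma$.} Setting $z=e^{-\xi}$, we have
\[
\gamma=z^\nu\,\frac{\sinh(n\xi)/n}{\sinh(\xi d/2)/(d/2)},\qquad
\frac{1-\gamma}r=\frac\nu2+\frac12\Big[n\coth(n\xi)-\frac d2\coth\frac{\xi d}2\Big].
\]
Both $(\sinh y)/y$ and $y\coth y$ increase for $y>0$. Hence (\ref{base}) implies
\begin{equation}\label{gam}
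\gamma\le z^\nu\le z^3,\qquad 1-\gamma\le\frac{\nu r}2,\qquad \frac{r\gamma}4=\frac{\gamma^2}{z^d}\,\frac V{2d}\le\frac V{2d} .
\end{equation}

\paragraph{Bounds on $w$.} Fix $z$. In the variable $p=1-y^d$,
\[
w=\frac{f_*f(z)}V\int_0^V\frac{y\,dp}{f(y)^2},\qquad z\le y=(1-p)^{1/d}\le1-\frac pd .
\]
By (\ref{convex}), $f(y)$ is convex in $p$, so it lies below its chord on $[0,V]$. The integral of the inverse square of that chord is $V/(f_*f(z))$. This gives
\begin{equation}\label{wlow}
w\ge z .
\end{equation}
Also, $f(y)$ lies above its tangent at $p=V$, which is $L(p)=f(z)\,[\theta+(1-\theta)p/V]$. At $p=0$ this says that $\theta\le q$. If $\theta>0$, then $0<L\le f(z)$ on $[0,V]$, and
\begin{equation}\label{wup}
w\le\frac{f_*f(z)}V\left[\int_0^V\frac{dp}{L^2}-\frac1{d\,f(z)^2}\int_0^Vp\,dp\right]=q\Big(\frac1\theta-\frac V{2d}\Big).
\end{equation}

\paragraph{Positivity of $E$.} For $\theta>0$, the bound (\ref{wup}), the last inequality in (\ref{gam}) and $\theta\le q$ give
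\begin{equation}\label{theta}
\theta\Big(\gamma+3w+\frac34qr\gamma\Big)\le q\,(\gamma+3).
\end{equation}
For $\theta\le0$ the same inequality is obvious. Next, (\ref{gam}) and (\ref{wlow}) give
\begin{equation}\label{Cb}
C\ge\frac{\nu r}2\Big(\frac w\gamma-1\Big)\ge\frac{3r}2\,\frac{1-z^2}{z^2}\ge6(1-z)^2 .
\end{equation}
In the last step we used that $1-z^2$ and $\frac23(1-z^3)$, the two possible forms of $r$, are both at least $2z(1-z)$.

Insert (\ref{theta}) and (\ref{Cb}) in (\ref{E}). The coefficient of $\gamma$ is then $-q(1-3r/4)<0$, so we may replace $\gamma$ by $z^3$. Since $q\le1$, we obtain
\[
E\ge q\big[6(1-z)^2+P(z)\big],\qquad P=4z-3-z^3+\frac r4\big[(2n+1)r-1+3z^3\big].
\]
In both cases $P$ is a polynomial with a double root at $z=1$:
\[
P=-(1-z)^2\times\begin{cases}\frac14\,(10+4z+3z^2+3z^3),&n=1,\\[1mm] \frac1{18}\,(49+26z+3z^2+2z^3+z^4),&n=3/2.\end{cases}
\]
The last factor is at most $5$ on $[0,1]$. Hence $E\ge q(1-z)^2$, and (\ref{J4}) shows that $J_n>0$.

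\subsection{Minimal area surfaces}

Let $m=1$ if $d\ge4$ and $m=3/2$ if $d=3$. We know that $J_m>0$, and the probes that remain in Theorem \ref{main} have $n>m$. The bracket in (\ref{J}) does not depend on $n$. Divided by $z^d$, it equals
\[
\frac\phi{z^d}-2\eta_*\frac f{z^d}+\eta_*z^{1-d}f' .
\]
This is strictly increasing by (\ref{cone}), $f'<0$ and (\ref{convex}). It is negative near $z=0$, and it is positive somewhere because $J_m>0$. It therefore changes sign exactly once, at some $z_\times\in(0,1)$.

The ratio $k_n/k_m$ increases with $z$. Indeed, $(k_m/k_n)^2=(y^{n/m}-1)/(y-1)$ with $y=z^{-2m}$, and this increases with $y$ by convexity. Replacing the ratio by its value at $z_\times$ thus lowers the integrand on both sides of $z_\times$, so that
\begin{equation}
J_n\ge\frac{k_n(z_\times)}{k_m(z_\times)}\,J_m>0 .
\end{equation}
Integrating (\ref{J}) over $\lambda$ completes the proof of Theorem \ref{main}.

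\subsection{Effects of the charge and of the Born-Infeld parameter}

Apply the theorem to (\ref{rho}). For $d+2n\ge6$, every $\ell>0$, and all BI black branes including the extremal ones,
\begin{equation}\label{BI}
\tc(\ell;M,Q,b)\ \text{ is }\ \begin{cases}\text{strictly increasing in }Q,\\ \text{strictly decreasing in }b\quad(\text{if }Q>0),\\ \text{strictly decreasing in }M.\end{cases}
\end{equation}

The first line can be phrased in terms of the chemical potential. Raising $Q$ at fixed $M$ and $b$ raises $f$, and with it $z_h$. Then $T=(d-\rho(z_h))/(4\pi z_h)$ falls, while $\mu\propto\int_0^{z_h}Qz^{d-3}W^{-1}dz$ grows. At fixed energy, $\tc$ is therefore a strictly increasing function of $\mu/T$. This is consistent with the non-monotonic curves of \cite{caceres}. At fixed $T$ a larger $\mu$ means both a larger $Q$ and a larger $M$, and by (\ref{BI}) these act in opposite directions.

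We also obtain a bound that is independent of the matter content. For $T>0$ and $z_*\to z_h$, both (\ref{R}) and (\ref{tc}) diverge logarithmically. The coefficients of $-\ln(z_h-z_*)$ are $\sqrt{z_h/(8\pi nT)}$ and $1/(4\pi T)$, respectively. This gives the known limit \cite{liusuh}
\begin{equation}\label{wide}
\lim_{\ell\to\infty}\frac{\tc}\ell=\sqrt{\frac{n}{2\,(d-\rho(z_h))}} .
\end{equation}
For an extremal BI brane the limit is infinite, as follows from (\ref{BI}) by comparison with branes of slightly larger $M$.

For the Schwarzschild brane, $\rho=0$, the ratio $\tc/\ell$ depends only on $M\ell^d$. By Theorem \ref{main} it is strictly decreasing in this variable, so it stays above its limit. Comparing an arbitrary admissible brane with the Schwarzschild brane of the same energy, we conclude that
\begin{equation}\label{bound}
\ts(\ell)\ \ge\ \tc(\ell)\ \ge\ \tc^{\rm Schw}(\ell;M)\ >\ \ell\,\sqrt{\frac n{2d}}\qquad\text{for all }\ell>0,\quad d+2n\ge6 .
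\end{equation}
This holds for either kind of saturation, and the constant is optimal for $\tc$. For the entanglement entropy it reads $\ts>\ell/(2v_B^{\rm Schw})$, where $v_B^{\rm Schw}=\sqrt{d/(2d-2)}$ is the butterfly velocity of the neutral brane. The corresponding bound for $\ell\to\infty$ follows from \cite{mezei}. At finite $\ell$, (\ref{bound}) strengthens the causality bound $\ts\ge\ell/2$ \cite{kundu}.

\subsection{Comparison at fixed horizon radius}

We now ask whether the hypothesis $M_2\le M_1$ can be dropped. Narrow probes settle this, and for them we can control the saturation time itself.

\begin{theorem}\label{narrow}
For any BI black brane with $d\ge3$ and any $1\le n\le d-1$, as $\ell\to0$, both $\tc$ and $\ts$ are equal to
\begin{equation}\label{exp}
t_0\Big[1-c_d\,M\,t_0^d+c_{2d-2}\,Q^2\,t_0^{2d-2}+O(t_0^{2d})\Big],\qquad t_0=\frac\ell{2a_0},
\end{equation}
where $c_j=a_j/(2a_0)-1/(j+1)$ is positive for $j>2$.
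\end{theorem}

The leading correction in the Maxwell case was studied in \cite{kundu}. The main point here is that a swallow tail cannot affect the orders displayed.

\paragraph{The critical time.} Insert $g=Mz^d-Q^2z^{2d-2}+O(z^{4d-4})$ in (\ref{R}) and (\ref{tc}), expand to first order in $g$, and eliminate $z_*$. This gives (\ref{exp}) for $\tc$. For $n=1$ we have $a_0=1$, while $(j+1)a_j=\int_0^1k_1(y^{1/(j+1)})\,dy$ is strictly increasing in $j$ and equals $2$ at $j=2$. Thus $c_j>0$ for $j>2$. For $n>1$ the ratio $a_j/a_0$ is larger still, because $k_n/k_1$ is increasing.

By (\ref{tsat}), it remains to show that every shell-crossing surface of width $\ell$ reaches the boundary at a time $t\le\tc+O(\ell^{2d+1})$. We write $f_c=f(z_c)$ and $g_c=g(z_c)$.

\paragraph{Narrow surfaces cross the shell near the boundary.} Suppose instead that there is a sequence of surfaces with $\ell\to0$ and $z_c\ge z_0>0$. The part in pure AdS has width $z_t\int_{z_c/z_t}^1k_n\,du\ge a_0(z_t-z_c)$. Hence $z_t-z_c\to0$ and $s\to0$. If $z_c$ is bounded along a subsequence, then $H$ is uniformly bounded on $[z_0/2,z_0]$. Crossing this layer then takes an $x$-interval bounded away from zero, which is impossible. So $z_c\to\infty$.

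By (\ref{cross}), $\dot z=-\varepsilon$ at any zero of $f$. The surface has to leave the horizon, so $g_c\ge0$. This excludes the extremal brane, for which $g\to-\infty$ at large $z$. For $T>0$, fix $z_1$ with $f(z_1)<0$. The condition $H(z_1)\ge0$ forces $\varepsilon\to\infty$, so eventually $g_c>2$.

The surface then moves inward after the crossing. It must have a first turning point $z_r>z_c$, where $H=0$ and $H'\le0$. It cannot reach a zero of $f$ while moving inward, so $f(z_r)<0$. At $z_r$ we therefore have $(g-1)S^2=\varepsilon^2>s^2>S^2>0$, and in particular $g>2$. Since $Dg=d\,g-\rho\le d\,g$, at this point
\[
D\ln\big[(g-1)S^2\big]=\frac{Dg}{g-1}-2n\Big(1+\frac1{S^2}\Big)\le2d-\frac{2n}{s^2} .
\]
The right side is negative for small $s$. This means $H'(z_r)>0$, a contradiction. Hence $z_c\to0$ uniformly as $\ell\to0$.

\paragraph{The boundary time.} For small $z_c$ we have $0<g_c<1$. Then $z$ decreases monotonically, and (\ref{cross}) gives
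\begin{equation}\label{tup}
t=\int_0^{z_c}\Big(1-\frac\varepsilon{\sqrt H}\Big)\frac{dz}f\le\int_0^{z_c}\frac{dz}f .
\end{equation}
To compare $z_c$ with $z_*$, define
\[
\Phi(s)=\int_0^1\Big[k_n(u)-\frac{u^n}{\sqrt{1+s^2-u^{2n}}}\Big]du,\qquad \tilde s^2=s^2\Big(1+\frac{g_c^2}{4f_c}\Big).
\]
The part in pure AdS has width $a_0(z_t-z_c)+z_c\Phi(s)$. On the remaining part $H\le f\,[(1+\tilde s^2)(z_c/z)^{2n}-1]$, so its width is at least $R(z_c)-z_cf_c^{-1/2}\Phi(\tilde s)$. Adding the two,
\begin{equation}\label{width}
\frac{\ell/2-R(z_c)}{z_c}\ge a_0\big[(1+s^2)^{1/(2n)}-1\big]-\big[f_c^{-1/2}\Phi(\tilde s)-\Phi(s)\big].
\end{equation}
Now $\Phi(0)=0$ and
\[
0\le\Phi'(s)\le\int_0^1\frac{s\,du}{(s^2+1-u)^{3/2}}\le\min(2,s^{-2}).
\]
With $\sigma=\min(s,1)$, the right side of (\ref{width}) is thus at least $A_1\sigma^2-A_2g_c\sigma\ge-A_2^2g_c^2/(4A_1)$, for positive constants $A_1,A_2$ independent of the surface. Therefore $R(z_c)\le\ell/2+O(z_c^{2d+1})$. Since $R'\ge a_0$, this gives first $z_c=O(\ell)$ and then $z_c\le z_*+O(\ell^{2d+1})$. Substituting in (\ref{tup}) proves Theorem \ref{narrow}.

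\paragraph{Consequences.} Take two BI branes with $\rho_2>\rho_1$ for $z>0$, and let $d+2n\ge6$. The two theorems together give
\begin{equation}\label{iff}
\tc^{(2)}(\ell)>\tc^{(1)}(\ell)\ \text{ for all }\ell>0\qquad\Longleftrightarrow\qquad M_2\le M_1 .
\end{equation}
In the normalization $z_h=1$ of \cite{camilo}, equation (\ref{f}) fixes the energy to be
\begin{equation}
M=1+\int_0^1\frac{\rho(y)}{y^{d+1}}\,dy ,
\end{equation}
which grows with $Q$ and falls with $b$. By (\ref{exp}), sufficiently narrow probes then saturate \emph{earlier} at larger charge and \emph{later} at stronger nonlinearity. For example, geodesics in $d=4$ with $b=0$ have
\[
\ts=\frac\ell2\Big[1-\frac{(1+Q^2)\,\ell^4}{240}+O(\ell^6)\Big].
\]
For sufficiently wide probes, (\ref{wide}) gives the ordering reported in \cite{camilo}. The curves $\tc(\ell)$ of any two such branes with the same horizon radius must therefore cross at a finite width.

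\section{Conclusions}\label{concl}

At fixed energy density, charge postpones the critical time and Born-Infeld nonlinearity advances it. This holds for every strip width and all the way to extremality. In $d=4$ it covers two-point functions, Wilson loops and entanglement entropy. At fixed horizon radius, a change of $Q$ or $b$ also changes the injected energy. That change dominates for narrow probes and reverses both trends. The criterion (\ref{iff}) identifies exactly the comparisons in which the delay persists at all scales.

It was suggested in \cite{camilo} that higher-derivative terms in the bulk generally speed up thermalization. For nonlinear electrodynamics, Theorem \ref{main} replaces this by a definite condition on $\tc$. In such a theory $\rho$ is proportional to the Hamiltonian density, evaluated on an electric displacement proportional to $Qz^{d-1}$. At given $M$ and $Q$, an admissible nonlinearity that lowers this density below its Maxwell value shortens $\tc$ at every width, and one that raises it lengthens $\tc$. The BI theory is of the first kind.

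Two questions remain open. Our estimates do not cover geodesics in $d=3$. Also, when saturation proceeds by a jump, we have proved for $\ts$ the lower bound (\ref{bound}) at all widths and the expansion (\ref{exp}) at small widths, but not the full monotonicity (\ref{BI}). That would require comparing the areas of the branches of the swallow tail at arbitrary width.

\end{document}
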